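\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\OFF}{\mathsf{OFF}}
\newcommand{\OFFM}{\mathsf{OFF}_{\mathsf{multi}}}
\newcommand{\hOFF}{\widehat{\OFF}}
\newcommand{\ONL}{\mathsf{ONL}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flxi}{\lfloor x_i\rfloor}

\title{A Short Proof of the Offline Placement Guarantee\\
for Downstream Online Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
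We revisit the problem of a retailer who divides $Q$ units among $n$ warehouses
and then serves random orders online, with at most $d$ warehouses able to serve
each order. Epstein and Ma proved that rounding the sample-average Offline
relaxation, and then running an $\alpha$-competitive fulfillment policy, is an
$\alpha(1-(1-1/d)^d)$-approximation up to an additive error $\eps$.

We give a short, elementary proof for the same algorithm under the same
assumptions. The idea is to evaluate the fractional matching with a coverage
function that is affine in the shipments of each warehouse. Each warehouse can
then reassign its stock greedily, after which it has at most one fractional
shipment, and rounding the inventory also rounds the matching. This removes the
second round of dependent rounding from the original proof, along with the lemmas
that support it. For the sampling error, a standard count of grid points replaces
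Rademacher complexity and vector contraction, and lowers the number of samples
from $O(Q^2n\log n/\eps^2)$ to $9Q^2n/\eps^2$.
\end{abstract}

\section{Introduction}

An online retailer has to position its stock before it knows where orders will
come from. The value of a placement depends on the fulfillment decisions made
afterward, and these are hard to optimize. A common response is
\emph{Offline Placement}, which positions the stock as though all orders will be
fulfilled optimally in hindsight.

\citet{EM} gave this practice a worst-case guarantee. Suppose that each demand
node can be served by at most $d$ warehouses, and write
\[
c_d:=1-(1-1/d)^d .
\]
Their procedure solves a linear program over sampled demand scenarios and rounds
the resulting placement at random. Their main theorem states that, combined with
an $\alpha$-competitive fulfillment policy, it earns an $\alpha c_d$ fraction of
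the optimal reward, less a sampling error. The heart of the theorem is that
rounding retains a $c_d$ fraction of the hindsight value. To show this, they take
an optimal fractional matching for one scenario and round it too, which requires
three ingredients.
\begin{enumerate}
\item \textbf{Conditional weights}: two vectors of shipping probabilities for each
warehouse, used when its inventory is rounded up and down respectively. They must
solve a system of four families of constraints, whose feasibility is shown by a
case analysis and the intermediate value theorem.
\item \textbf{A second rounding}: dependent rounding of these weights at every
warehouse, conditional on the rounded inventory.
\item \textbf{Transfer of negative correlation}: a coupling and an expansion over
subsets, showing that the two roundings together remain negatively correlated
across warehouses.
\end{enumerate}
In this paper, we prove the theorem without any of the three.

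\subsection{Theoretical Results and Techniques}

Our Theorems~\ref{thm:round}, \ref{thm:saa} and~\ref{thm:main} imply the theorems
with the same numbers in \citet{EM}. (Numbering and comparisons refer to the arXiv
version of that paper.)

The main contribution is the proof of the rounding guarantee
(Theorem~\ref{thm:round} in \textbf{Section~\ref{sec:round}}). The ingredients
above serve to preserve the marginal of every edge of the matching, whereas the
theorem concerns only its total value. We therefore allow the matching to change,
provided that a coverage function $G$ does not decrease. Optimizing $G$ over the
shipments of one warehouse is a fractional knapsack problem with unit sizes. Its
greedy solution has at most one fractional entry, and that entry equals the
fractional part of the warehouse's inventory. After one pass through the
warehouses, the only numbers left to round are those that the placement procedure
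already rounds.

In \textbf{Section~\ref{sec:saa}} we bound the sampling error by
$3Q\sqrt{n/K}$ for $K$ samples (Theorem~\ref{thm:saa}). The original bound of
$O(Q\sqrt{(n\log n)/K})$ combines symmetrization, the vector contraction
inequality of \citet{Maurer}, and a bound on the maximum of finitely many random
averages. We use only the last of these.

In \textbf{Section~\ref{sec:joint}} we deduce the guarantee for the joint problem
(Theorem~\ref{thm:main}), and in \textbf{Section~\ref{sec:multi}} we recover the
extension to multiple SKUs. Table~\ref{tab:compare} compares the two analyses.
Beyond the AM--GM and Jensen inequalities, the only outside result used for
Theorems~\ref{thm:round}--\ref{thm:main} is Hoeffding's lemma.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{.22\textwidth}|p{.37\textwidth}|p{.30\textwidth}|}
\hline
\textbf{Step} & \textbf{Epstein and Ma} & \textbf{This paper}\\ \hline
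Source of $c_d$ & Coverage inequality & Coverage inequality\\ \hline
Preparing the matching & Conditional weights (Lemma 1, Claim 1)
 & One sort per warehouse\\ \hline
Rounding the matching & Second dependent rounding & Reuses the inventory rounding\\ \hline
Negative correlation & Transferred by coupling (Claim 2) & Applied as given\\ \hline
Sampling error & Symmetrization, vector contraction, maximal inequality
 & Maximal inequality on nested grids\\ \hline
Number of samples & $O(Q^2n\log n/\eps^2)$ & $9Q^2n/\eps^2$\\ \hline
\end{tabular}
\caption{Two analyses of the same placement procedure.}
\label{tab:compare}
\end{table}

\subsection{Further Related Work}

\textbf{Coverage and rounding.} The coverage inequality that produces $c_d$ is due
to \citet{GW}. Passing from an LP objective to a multilinear function, and then
moving to an extreme point without decreasing it, is the pipage method of
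\citet{AS}, who obtained the ratio $c_d$ for maximum coverage; see also
\citet{CCPV}. The placement is rounded by the scheme of \citet{Srinivasan} and
\citet{GKPS}. We take the splitting of demand into unit orders from \citet{EM},
and the decomposition of rewards by thresholds from that paper and
\citet{Brubach}. What we add is the use of the extreme-point step on the
second-stage matching, one warehouse at a time, while the placement is still
fractional (Lemma~\ref{lem:pack}).

\medskip\noindent
\textbf{Two-stage inventory and matching problems.} Multiplying a placement
guarantee by a fulfillment guarantee through a common surrogate follows
\citet{Bai}. \citet{PSW} bound the value of a matching whose unit-capacity nodes
have negatively associated availabilities. They also modify the fractional
matching within the analysis, in their case to make its support acyclic. For an
assortment problem, \citet{FHZ} round inventories using a separable lower bound
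that is affine between consecutive integers. Our greedy step relies on the same
kind of piecewise linearity, for an objective that is not separable.

\medskip\noindent
\textbf{Uniform convergence.} Summing errors over finer and finer grids is the
chaining method \citep{Dudley,BLM}. We claim no novelty for this technique.

\section{Problem Statement}

We use the model of \citet{EM}. There are warehouses $i\in[n]:=\{1,\dots,n\}$ and
demand nodes $j\in[m]$. Shipping a unit from $i$ to $j$ earns $r_{ij}\in[0,1]$,
and $d$ is a positive integer with $|\{i:r_{ij}>0\}|\le d$ for all $j$. One can
always take $d=n$, and $c_d>1-1/e$ for every $d$.

\medskip\noindent
\textbf{First stage -- Placement.} Given an integer $Q\ge1$, the retailer picks a
vector in $\X:=\{x\in\bZ_{\ge0}^n:\sum_ix_i=Q\}$. Fractional placements form the
set $\CH(\X):=\{x\in\R_{\ge0}^n:\sum_ix_i=Q\}$.

\medskip\noindent
\textbf{Second stage -- Fulfillment.} A random finite sequence of orders arrives,
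$D_j$ of them from node $j$. An online policy $\pi$ either rejects each order or
serves it at once from a warehouse that still has stock. Let $\ONL(x,\pi)$ be its
expected reward from placement $x$, and let $\OPT(x):=\sup_\pi\ONL(x,\pi)$. The
benchmark for the joint problem is $\max_{x\in\X}\OPT(x)$.

\section{Optimizing the Offline Surrogate}\label{sec:offline}

For $x\in\R^n_{\ge0}$ and $D\in\bZ^m_{\ge0}$, the hindsight value is
\begin{equation}\label{eq:lp}
\OFF(x,D):=\max_{y\ge0}\Big\{\sum_{i,j}r_{ij}y_{ij}\ :\
\sum_iy_{ij}\le D_j\ \ \forall j,\quad \sum_jy_{ij}\le x_i\ \ \forall i\Big\}.
\end{equation}
The Offline surrogate is $\OFF(x):=\E_D[\OFF(x,D)]$, where $D$ may have any
distribution. The shipments of an online policy are feasible in~\eqref{eq:lp}, so
$\OPT(x)\le\OFF(x)$ on $\X$. Section~\ref{sec:round} bounds the loss from rounding
a fractional placement, and Section~\ref{sec:saa} the loss from sampling $D$.

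\subsection{Randomized Rounding}\label{sec:round}

Given $x\in\CH(\X)$, let $f_i:=x_i-\flxi$. Dependent rounding returns
$R_i(x)=\flxi+W_i$, where the random vector $W\in\{0,1\}^n$ satisfies:
\begin{itemize}
\item[\textbf{(P1)}] $\E[W_i]=f_i$ for all $i$;
\item[\textbf{(P2)}] $\sum_iR_i(x)=Q$ with probability 1;
\item[\textbf{(P3)}] $\PP(W_i=b\ \,\forall i\in S)\le\prod_{i\in S}\PP(W_i=b)$ for
all $S\subseteq[n]$ and $b\in\{0,1\}$.
\end{itemize}
Appendix~\ref{app:dep} recalls how to draw such a vector. Our analysis needs only
the following consequence of (P1) and (P3):
\begin{equation}\label{eq:neg}
\E\Big[\prod_{i\in S}(1-W_i)\Big]\le\prod_{i\in S}(1-f_i)
\qquad\forall S\subseteq[n].
\end{equation}

\begin{theorem}\label{thm:round}
Let $x\in\CH(\X)$ and $R_i(x)=\flxi+W_i$, where $W\in\{0,1\}^n$
satisfies~\eqref{eq:neg}. Then
\[
\E_R[\OFF(R(x))]\ge c_d\,\OFF(x).
\]
In particular, this holds for every rounding procedure satisfying
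\textup{(P1)--(P3)}.
\end{theorem}

We prove the inequality for each fixed $D$ and then average. Replace node $j$ by
$D_j$ copies, called \emph{orders}, each with unit demand and the rewards of $j$.
This changes neither $d$ nor the function $\OFF(\cdot,D)$, because flow can be
divided evenly among the copies or added back together. Until the end of the
proof, $j\in[T]$ indexes the orders, where $T=\sum_jD_j$.

For $t\in[0,1]$, let $S_{jt}:=\{i:r_{ij}>t\}$, a set of at most $d$ warehouses.
For $y\in[0,1]^{n\times T}$, define
\[
G(y):=\sum_{j\in[T]}\int_0^1\Big(1-\prod_{i\in S_{jt}}(1-y_{ij})\Big)\,dt .
\]
This is the expected reward when warehouse $i$ offers a unit to order $j$
independently with probability $y_{ij}$, and every order takes its best offer.
The first lemma is the classical comparison of $G$ with the linear objective.

\begin{lemma}\label{lem:cover}
If $y\ge0$ and $\sum_iy_{ij}\le1$ for all $j$, then
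$G(y)\ge c_d\sum_{i,j}r_{ij}y_{ij}$.
\end{lemma}

The second lemma is the key step. Call an $n\times T$ matrix \emph{packed} if each
row $i$ has at most $\flxi$ entries equal to $1$ and at most one other nonzero
entry, which equals $f_i$.

\begin{lemma}\label{lem:pack}
If $y\in[0,1]^{n\times T}$ and $\sum_jy_{ij}\le x_i$ for all $i$, then there is a
packed matrix $z$ with $G(z)\ge G(y)$.
\end{lemma}

The columns of $z$ may sum to more than one. This does no harm, since $G$ counts
only the best offer to each order. Theorem~\ref{thm:round} now follows by writing
$W_i$ in place of the entry $f_i$ in each row of $z$. The three proofs take a
paragraph each and appear in Appendices~\ref{app:cover}--\ref{app:round}.

For completeness, we recall the example of \citet[Lemma~3]{EM} showing that $c_d$
is tight. Take $n=dQ$ and one demand node for each $d$-subset of $[n]$, with
reward $1$ from the warehouses in that subset and $0$ from the others. A single
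order arrives at a uniformly random node. The placement $x_i=1/d$ has value $1$.
An integer placement stocks at most $Q$ warehouses, so its value is at most
$1-\binom{n-Q}{d}/\binom{n}{d}$, which tends to $c_d$ as $Q\to\infty$.

\subsection{Sample Average Approximation}\label{sec:saa}

Let $D^1,\dots,D^K$ be independent copies of $D$, and define
$\hOFF(x):=\frac1K\sum_{k=1}^K\OFF(x,D^k)$. Maximizing $\hOFF$ over $\CH(\X)$ is a
linear program in $x$ and $K$ copies of the variables $y$ of~\eqref{eq:lp}. We
write $\E_\wedge$ for expectation over the samples.

\begin{theorem}\label{thm:saa}
For every demand distribution and every $K\ge1$,
\[
\E_\wedge\Big[\sup_{x\in\CH(\X)}\big(\hOFF(x)-\OFF(x)\big)\Big]
\le3Q\sqrt{\frac nK}.
\]
\end{theorem}

The proof, in Appendix~\ref{app:saa}, reveals $x$ one binary digit at a time. The
$p$-th digit changes the reward by at most $Q2^{-p}$, and at that precision there
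are at most $4^{n2^p}$ placements. The resulting errors form a geometric series.

\section{Approximating the Joint Problem}\label{sec:joint}

\subsection{Assumptions on Demand Model}

We impose the same conditions as \citet{EM}.

\begin{assumption}\label{ass:demand}
For some $\alpha\in[0,1]$:
\begin{itemize}
\item[(a)] given any $x\in\X$, a policy $\pi^\alpha$ with
$\ONL(x,\pi^\alpha)\ge\alpha\,\OFF(x)$ can be computed efficiently;
\item[(b)] the retailer's decisions do not affect $D$;
\item[(c)] $D$ can be sampled in polynomial time.
\end{itemize}
\end{assumption}

For example, (a) holds with $\alpha=1/2$ when arrivals are independent across time
\citep{Alaei} or total demands are independent across nodes \citep{AM}.

\subsection{Guarantee for Joint Placement and Fulfillment}

The procedure of \citet{EM} is as follows.
\begin{enumerate}
\item Draw $D^1,\dots,D^K$.
\item Compute a maximizer $\hat x$ of $\hOFF$ over $\CH(\X)$.
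\item Place $R(\hat x)$, where $R$ satisfies (P1)--(P3), and run the policy
$\pi^\alpha$ for that placement.
\end{enumerate}
Its running time is polynomial in $K$ and the size of the instance.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:demand}, for any $\eps>0$ and $K\ge9Q^2n/\eps^2$,
\[
\E_{\wedge,R}\big[\ONL(R(\hat x),\pi^\alpha)\big]\ge
\alpha\Big(1-\Big(1-\frac1d\Big)^d\Big)\max_{x\in\X}\OFF(x)-\eps .
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. Because $\OFF\ge\OPT$ on $\X$, the same
bound holds against the jointly optimal placement and policy. The theorem implies
the original statement with $K=O(Q^2n\log n/\eps^2)$. (When $n=1$ there is only
one placement, and no samples are needed.)

\section{Extension to Multiple SKUs}\label{sec:multi}

Suppose there are SKUs $\ell\in[s]$, each with its own demand, its own rewards of
degree at most $d$, and hence its own surrogate $\OFF_\ell$. A fractional
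placement is a matrix $x\in\R_{\ge0}^{n\times s}$ whose column $x^\ell$ sums to an
integer $Q_\ell$ and whose row $i$ sums to at most an integer capacity $C_i$. Its
value is $\OFFM(x):=\sum_\ell\OFF_\ell(x^\ell)$.

Given a matrix $f\in[0,1]^{n\times s}$, the algorithm of \citet{GKPS} draws
$W\in\{0,1\}^{n\times s}$ in polynomial time such that $\E[W]=f$, every row sum
and column sum of $W$ is the floor or ceiling of the corresponding sum of $f$, and
the entries of each column satisfy (P3). Apply it to $f=x-\lfloor x\rfloor$. Then
$R(x):=\lfloor x\rfloor+W$ respects all quantities and capacities, and each column
of $W$ satisfies~\eqref{eq:neg}. Summing Theorem~\ref{thm:round} over the SKUs
recovers Corollary~1 of \citet{EM}.

\begin{corollary}
For every fractional multi-SKU placement $x$, the integer placement $R(x)$ is
feasible and $\E_R[\OFFM(R(x))]\ge c_d\,\OFFM(x)$.
\end{corollary}

\appendix

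\section{Proofs of Sections~\ref{sec:offline} and~\ref{sec:joint}}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Fix $j$ and $t$, and let $\sigma:=\sum_{i\in S_{jt}}y_{ij}\in[0,1]$. Then
\[
1-\prod_{i\in S_{jt}}(1-y_{ij})\ \ge\ 1-\Big(1-\frac\sigma d\Big)^d\ \ge\ c_d\,\sigma .
\]
The first inequality is AM--GM, after padding the product with ones to $d$
factors. The second holds because the middle expression is concave in
$\sigma\in[0,1]$, with values $0$ and $c_d$ at the endpoints. Now integrate over
$t$ and sum over $j$, using
$\int_0^1\sum_{i\in S_{jt}}y_{ij}\,dt=\sum_ir_{ij}y_{ij}$. \qed

\subsection{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

We replace the rows $i=1,\dots,n$ in turn. Each product in $G$ contains at most
one entry of row $i$. Hence, with the other rows held at their current values,
$G$ is an affine function $a+\sum_jb_ju_j$ of row $i$, written $u$, and all
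$b_j\ge0$. To maximize it over $\{u\in[0,1]^T:\sum_ju_j\le x_i\}$, list the orders
by decreasing $b_j$ and assign $1$ to the first $\flxi$, $f_i$ to the next, and
$0$ to the rest, stopping early if the list runs out. The old row belongs to the
same set, so replacing it by this maximizer does not decrease $G$. After $n$
replacements the matrix is packed. \qed

\subsection{Proof of Theorem~\ref{thm:round}}\label{app:round}

Fix $D$ and split it into orders. Let $y$ be optimal for $\OFF(x,D)$, and let $z$
be the packed matrix given by Lemma~\ref{lem:pack}. Form $Z$ from $z$ by replacing
the fractional entry $f_i$ of each row $i$, if there is one, with $W_i$. We claim
that
\[
\E_R[\OFF(R(x),D)]\ \ge\ \E_R[G(Z)]\ \ge\ G(z)\ \ge\ G(y)\ \ge\ c_d\,\OFF(x,D).
\]
For the first inequality, $Z$ is a $0/1$ matrix whose row $i$ sums to at most
$R_i(x)$. Keeping only one $1$ of highest reward in each nonzero column gives a
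feasible solution for $\OFF(R(x),D)$, of value $\sum_j\max_ir_{ij}Z_{ij}=G(Z)$.
For the second, each factor of $\prod_{i\in S_{jt}}(1-Z_{ij})$ is either the
nonnegative constant $1-z_{ij}$, or is $1-W_i$ with $z_{ij}=f_i$. By~\eqref{eq:neg},
the product has expectation at most $\prod_{i\in S_{jt}}(1-z_{ij})$. The last two
inequalities are Lemmas~\ref{lem:pack} and~\ref{lem:cover}. Averaging over $D$
completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:saa}}\label{app:saa}

We use the following textbook bound \citep[Lemma~2.2 and Section~2.5]{BLM}.

\begin{proposition}\label{prop:max}
Suppose each of $V_1,\dots,V_N$ is an average of $K$ independent mean-zero random
variables, each confined to an interval of length $b$. Then
$\E[\max_aV_a]\le b\sqrt{(\ln N)/(2K)}$.
\end{proposition}

\begin{proof}
Hoeffding's lemma gives $\E[e^{\lambda V_a}]\le e^{\lambda^2b^2/(8K)}$. By Jensen's
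inequality, $e^{\lambda\E[\max_aV_a]}\le Ne^{\lambda^2b^2/(8K)}$. Take logarithms
and optimize over $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saa}]
If $0\le x'\le x$, then for every $D$,
\begin{equation}\label{eq:lip}
0\le\OFF(x,D)-\OFF(x',D)\le\|x-x'\|_1 ,
\end{equation}
since a solution for $x$ becomes feasible for $x'$ after removing at most
$x_i-x_i'$ flow from each warehouse $i$, and rewards are at most $1$.

For $x\in\CH(\X)$ and $p=0,1,2,\dots$, obtain $x^{(p)}$ by rounding each coordinate
of $x$ down to a multiple of $h_p:=Q/(n2^p)$, and set $x^{(-1)}:=0$. Then
$x^{(p-1)}\le x^{(p)}$ and $\|x^{(p)}-x^{(p-1)}\|_1\le Q2^{-p}$: for $p=0$ this
follows from $\sum_ix_i=Q$, and for $p\ge1$ each coordinate changes by $0$ or
$h_p$. Moreover, $x^{(p)}$ determines $x^{(p-1)}$, and $x^{(p)}/h_p$ is a
nonnegative integer vector with sum at most $n2^p$. So as $x$ varies, the pair
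$(x^{(p)},x^{(p-1)})$ takes at most $\binom{n2^p+n}{n}\le4^{n2^p}$ values.

Let $\Delta:=\hOFF-\OFF$. By~\eqref{eq:lip}, Proposition~\ref{prop:max} applies to
the differences $\Delta(x^{(p)})-\Delta(x^{(p-1)})$ with $b=Q2^{-p}$ and
$N\le4^{n2^p}$. These differences sum over $p$ to $\Delta(x)$, because
$\Delta(0)=0$ and $\Delta(x^{(p)})\to\Delta(x)$ by~\eqref{eq:lip}. Therefore
\[
\E_\wedge\Big[\sup_{x\in\CH(\X)}\Delta(x)\Big]
\le\sum_{p\ge0}Q2^{-p}\sqrt{\frac{n2^p\ln4}{2K}}
=(2+\sqrt2)\sqrt{\ln2}\cdot Q\sqrt{\frac nK}
\le3Q\sqrt{\frac nK}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $x^*$ maximize $\OFF$ over $\X$. By Theorem~\ref{thm:saa}, the choice of $K$,
and the optimality of $\hat x$,
\[
\E_\wedge[\OFF(\hat x)]\ \ge\ \E_\wedge[\hOFF(\hat x)]-\eps
\ \ge\ \E_\wedge[\hOFF(x^*)]-\eps\ =\ \OFF(x^*)-\eps .
\]
By (P2), $R(\hat x)\in\X$. Applying Assumption~\ref{ass:demand}(a), then
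Theorem~\ref{thm:round} conditionally on the samples, and finally
$\alpha c_d\le1$, we get
\[
\E_{\wedge,R}[\ONL(R(\hat x),\pi^\alpha)]
\ge\alpha\,\E_{\wedge,R}[\OFF(R(\hat x))]
\ge\alpha c_d\,\E_\wedge[\OFF(\hat x)]
\ge\alpha c_d\,\OFF(x^*)-\eps ,
\]
as claimed. \qed

\section{The Rounding Procedure}\label{app:dep}

We recall the known construction of a vector satisfying (P1)--(P3)
\citep{Srinivasan,GKPS}. Start from $w=f$, whose coordinates have an integer sum.
While $w$ is not integral, it has two fractional coordinates $a\ne b$. Move $w$ to
a random endpoint of the segment $\{w+\theta(e_a-e_b):\theta\in\R\}\cap[0,1]^n$,
with probabilities chosen so that $\E[\theta]=0$. Each move makes another
coordinate integral, so after at most $n$ moves we reach $W\in\{0,1\}^n$.

The moves preserve the mean of $w$ and the sum of its coordinates, which gives
(P1) and (P2). Along each segment, $\prod_{i\in S}w_i$ and $\prod_{i\in S}(1-w_i)$
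are polynomials in $\theta$ of degree at most two, with nonpositive coefficient on
$\theta^2$. They are thus concave, and by Jensen's inequality their expectations
never increase. This gives (P3).

\end{document}
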